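\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Disintegration on $L^p$-spaces]{A short proof of the disintegration
theorem for \'etale groupoids on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10, 22A22; Secondary 46H15}
\keywords{\'Etale groupoid, inverse semigroup, $L^p$-space, disintegration}

\begin{abstract}
For $p\in[1,\infty)$, we give a short proof of the theorem of Gardella and
Lupini relating representations of an \'etale groupoid $G$ on $L^p$-bundles to
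representations of $C_c(G)$, and of a basis of open bisections, on
$L^p$-spaces. The isometries between the fibers are given by an explicit
formula on a countable invariant set of vectors. A single norm identity shows
both that the formula makes sense and that the underlying measure is
quasi-invariant. Neither the Banach--Lamperti theorem nor the theory of
decomposable operators is used. We also correct the description of the
semigroup representations that occur when the bisections are not compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \'etale groupoid $G$ can be represented in three ways. Its arrows can act as
isometries between the fibers of a measurable bundle, its open bisections can
act as partial isometries on a single space, or its convolution algebra
$C_c(G)$ can act by bounded operators. For Hilbert spaces, these carry the same
information by Renault's disintegration theorem \cite{Ren80,Ren87}; see also
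\cite{Pat}.

Gardella and Lupini \cite{GL} extended this picture to $L^p$-spaces for
$p\in(1,\infty)$. Let $\Sigma$ be an inverse semigroup of open bisections which
is a basis of $G$. Their disintegration theorem \cite[Theorem~5.1]{GL} turns a
tight regular representation $\rho$ of $\Sigma$ into a representation of $G$,
and their correspondence theorem \cite[Theorem~5.3]{GL} matches up the three
kinds of representations. The proof extends $\rho$ to a $\sigma$-homomorphism on
the Borel sets of the unit space, and realizes it by a point map. It then
obtains quasi-invariance from the point transformations that the
Banach--Lamperti theorem attaches to the operators $\rho(A)$. Finally, it
decomposes each $\rho(A)$ by a Banach bundle version of Guichardet's theorem,
and glues the decompositions. The supporting material includes the
Graf--Mauldin classification of disintegrations, a duality theorem for spaces of
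sections, and results of Hahn and Ramsay on the modular function.

Two later works are closely related. Bardadyn, Kwa\'sniewski and McKee
\cite{BKM} pass between convolution algebras and inverse semigroups in much
greater generality. Their disintegration yields a covariant pair rather than a
bundle, and their $L^p$-theory also rests on the Banach--Lamperti theorem.
Neshveyev \cite{Nes} gives a concise account of the Hilbert space case, under
weaker countability assumptions, by means of direct integrals and decomposable
operators.

In this paper we prove the theorems of Gardella and Lupini directly. Since
$\rho(B)$ and $\rho(B^{-1})$ are contractions, one has
$\|\rho(B)\xi\|=\|\rho(s(B))\xi\|$. As $B$ runs over the basic open subsets of a
bisection $A$, this is an equality between two measures on $A$. For $\xi=1$ it
gives quasi-invariance. For general $\xi$ it says that
\[
T_\gamma\xi_{s(\gamma)}=D(\gamma)^{1/p}(\rho(A)\xi)_{r(\gamma)}
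\qquad(\gamma\in A)
\]
defines an isometry for almost every $\gamma$, where $D$ is the modular
function. If $\xi$ ranges over a countable set that is invariant under $\rho$,
then the formula can be composed with itself, so $T$ is multiplicative. The
assertion about equivalence of representations follows by applying the same
theorem to $2\times2$ matrices over $G$. None of the tools listed in the second
paragraph is needed, and we use no result from \cite{GL,BKM,Nes}. The cases
$p=2$ and $p\neq2$ differ only in Lemma~\ref{lem:herm}. The argument also covers
$p=1$, which is left open in \cite{GL}, and is treated at the level of covariant
pairs in \cite{BKM}.

Several of the ingredients have precedents. Without its scalar factor, the
formula for $T_\gamma$ is the action on stalks in Steinberg's algebraic
disintegration theorem \cite{Ste}. Defining the action explicitly on a dense
family of sections goes back to Renault \cite{Ren87}; see
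\cite[Appendix~B]{MW}. Comparing fiberwise norms by integrating over subsets is
the usual device of direct integral theory. The proof of Lemma~\ref{lem:herm}
follows the method of Lumer and Tam \cite{Lum63,Tam}, the use of Riesz measures
in Proposition~\ref{prop:pi} comes from \cite{Pat,GL}, and the $2\times2$ matrix
trick is modeled on that of Connes \cite{Con}.

The statements in \cite{GL} need three adjustments. Two are matters of
convention: representations are to be nondegenerate, and for $p=2$ the
disintegration holds up to unitary equivalence. The third is a correction. Every
nondegenerate tight regular representation does disintegrate, but the
representation of $\Sigma$ coming from one of $G$ need not be tight. The
correspondence holds for the larger class of representations that preserve
unions, which we call \emph{additive}. The two classes agree when $\Sigma$
consists of compact bisections. Section~\ref{sec:remarks} shows that none of the
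adjustments can be avoided.

\subsection{Notation}

We fix $p\in[1,\infty)$, with conjugate exponent $p'$. Scalars are complex, and
$\langle\xi,\eta\rangle=\int\xi\eta$ is the pairing of $L^p$ with $L^{p'}$. An
\emph{$L^p$-space} is a space $L^p(\lambda)$, where $\lambda$ is a nonzero
$\sigma$-finite measure on a standard Borel space $Z$. For a Borel function
$w>0$, multiplication by $w^{-1/p}$ identifies $L^p(\lambda)$ with
$L^p(w\lambda)$ and respects multiplication operators. As in
\cite[Section~5]{GL}, we therefore take $\lambda$ to be a probability measure.
Two representations of an algebra or a semigroup on $L^p$-spaces are
\emph{equivalent} if a surjective linear isometry intertwines them.

\section{Borel bundles of \texorpdfstring{$L^p$}{Lp}-spaces}\label{sec:bundles}

Let $q\colon Z\to X$ be a Borel map between standard Borel spaces, let $\lambda$
be a probability measure on $Z$, and set $\mu=q_*\lambda$. By the disintegration
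theorem for measures \cite[17.35]{Kec}, there is a Borel family
$(\lambda_x)_{x\in X}$ of probability measures on $Z$ such that
$\lambda=\int\lambda_x\,d\mu(x)$, and $\lambda_x(q^{-1}(x))=1$ for almost every
$x$.

\begin{definition}
The associated \emph{$L^p$-bundle} is
$\mathcal Z=\bigsqcup_{x\in X}L^p(\lambda_x)$, with the Borel structure
generated by the maps $(x,v)\mapsto x$ and
$(x,v)\mapsto\langle v,\chi_C\rangle$, for $C\subseteq Z$ Borel. A family
$(T_t)$ of bounded operators between fibers of such bundles is \emph{Borel} if
the two base points of $T_t$, and all the numbers
$\langle T_t\chi_C,\chi_{C'}\rangle$, are Borel functions of $t$.
\end{definition}

Fix finite Borel partitions $\mathcal P_0=\{Z\},\mathcal P_1,\dots$ of $Z$, each
obtained from the previous one by splitting one cell into two possibly empty
parts, such that the countable set $\mathcal C=\bigcup_n\mathcal P_n$ generates
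the Borel sets. For $v\in L^p(\lambda_x)$, consider the conditional expectations
\[
E_nv=\sum_{C\in\mathcal P_n,\ \lambda_x(C)>0}
\frac{\langle v,\chi_C\rangle}{\lambda_x(C)}\,\chi_C .
\]
By the martingale convergence theorem, $E_nv\to v$ in norm and
$\lambda_x$-almost everywhere. Hence the $\mathbb Q(i)$-linear combinations of
the $\chi_C$, for $C\in\mathcal C$, are dense in every fiber, and likewise in
$L^p(\lambda)$. Writing $v=\lim E_nv$ also shows that the norm is Borel, that
Borel families of operators send Borel families of vectors to Borel families of
vectors, and that the sets in $\mathcal C$ suffice in the definition. The
inverses of a Borel family of surjective isometries form a Borel family, because
$T_t^{-1}\chi_C$ is the limit over $k$ of the first combination $\zeta$ as above,
in a fixed enumeration, with $\|T_t\zeta-\chi_C\|<1/k$.

For a Borel function $\xi$ on $Z$, let $\xi_x$ be its class in $L^p(\lambda_x)$,
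or zero if $\xi$ is not $p$-integrable for $\lambda_x$.

\begin{lemma}\label{lem:sections}
The map $\xi\mapsto(\xi_x)_{x\in X}$ identifies $L^p(\lambda)$ isometrically
with the space of $p$-integrable Borel sections of $\mathcal Z$, modulo equality
$\mu$-almost everywhere.
\end{lemma}

\begin{proof}
The equality $\|\xi\|^p=\int\|\xi_x\|^p\,d\mu(x)$ follows from
$\lambda=\int\lambda_x\,d\mu(x)$. Given a Borel section $(v_x)$, set
$\xi(z)=\lim_n(E_nv_{q(z)})(z)$ where the limit exists, and $\xi(z)=0$ elsewhere.
Then $\xi$ is Borel, and $\xi_x=v_x$ whenever $\lambda_x(q^{-1}(x))=1$.
\end{proof}

For a bounded Borel function $h$ on $X$, let $\Delta_h$ be multiplication by
$h\circ q$, so that $(\Delta_h\xi)_x=h(x)\xi_x$ almost everywhere. We abbreviate
$\Delta_{\chi_U}$ to $\Delta_U$.

\begin{remark}
Bundles in \cite{GL} are required to be standard and to carry a Borel family of
Schauder bases with bounded basis constants. We do not use these properties, but
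$\mathcal Z$ has them. Put $h_{0,x}=1$, and
$h_{n,x}=\lambda_x(C')\chi_C-\lambda_x(C)\chi_{C'}$, where $C$ and $C'$ are the
two parts created in $\mathcal P_n$. This function spans the range of
$E_n-E_{n-1}$. Thus the nonzero $h_{n,x}$, listed in order, form a basis of
$L^p(\lambda_x)$ with constant $1$. The coefficient functionals are multiples of
the same functions, so for $p>1$ they form a basis of $L^{p'}(\lambda_x)$ with
constant $1$. Taking coefficients is a Borel isomorphism from $\mathcal Z$ onto
the Borel set of those $(x,(a_n))\in X\times\mathbb C^{\mathbb N}$ such that
$\sum a_nh_{n,x}$ is Cauchy and $a_n=0$ whenever $h_{n,x}=0$. One can also make
$q$ surjective, by adding to $Z$ a null copy of $X$.
\end{remark}

\section{Representations of \'etale groupoids}

\subsection{Background on groupoids}

From now on, $G$ is a second countable \'etale groupoid, not necessarily
Hausdorff, whose unit space $X=G^0$ is locally compact and Hausdorff. In
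particular, $X$ is Polish. The source and range maps $s$ and $r$ send each open
bisection homeomorphically onto an open subset of $X$, and hence send Borel sets
to Borel sets. We write $xG=r^{-1}(x)$, $Gx=s^{-1}(x)$ and
$G|_Y=r^{-1}(Y)\cap s^{-1}(Y)$.

We fix an inverse semigroup $\Sigma$ of open bisections which contains
$\emptyset$ and is a basis of $G$. It need not be countable, nor its members
precompact. Its set of idempotents $E(\Sigma)$ consists of the members contained
in $X$, and includes $s(A)=A^{-1}A$ and $r(A)=AA^{-1}$ for $A\in\Sigma$.

\begin{remark}\label{rem:dynkin}
If $B,B'\in\Sigma$ are contained in $A\in\Sigma$, then $B=r(B)A$ and
$B\cap B'=r(B)B'$. So the members of $\Sigma$ contained in $A$ are closed under
intersections. They include $A$ and generate its Borel sets. By Dynkin's lemma, a
complex Borel measure on $A$ is determined by its values on them.
\end{remark}

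The space $C_c(G)$ is the span of the spaces $C_c(A)$ for open bisections $A$,
with functions extended by zero. By a partition of unity, the bisections in
$\Sigma$ suffice. The product and the $I$-norm are
\[
(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad
\|f\|_I=\sup_{x\in X}\max\Big\{\sum_{\gamma\in xG}|f(\gamma)|,\
\sum_{\gamma\in Gx}|f(\gamma)|\Big\}.
\]
One has $C_c(A)*C_c(B)\subseteq C_c(AB)$, and $\|f\|_I=\|f\|_\infty$ for
$f\in C_c(A)$. By a \emph{representation of $C_c(G)$} we mean an $I$-norm
contractive homomorphism $\pi\colon C_c(G)\to B(L^p(\lambda))$ which is
nondegenerate, that is, the vectors $\pi(f)\xi$ span a dense subspace.

A probability measure $\mu$ on $X$ gives $\sigma$-finite measures
$\nu(F)=\int|F\cap xG|\,d\mu(x)$ and $\nu^{-1}(F)=\nu(F^{-1})$ on $G$. For a
Borel subset $F$ of a bisection, these equal $\mu(r(F))$ and $\mu(s(F))$. One
calls $\mu$ \emph{quasi-invariant} if $\nu\sim\nu^{-1}$. In this case we fix a
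Borel version $D\colon G\to(0,\infty)$ of $d\nu/d\nu^{-1}$.

\begin{lemma}\label{lem:null}
Let $\mu$ be quasi-invariant and let $N\subseteq G$ be a $\nu$-null Borel set.
There is an invariant conull Borel set $Y\subseteq X$ such that $G|_Y$ is
disjoint from $N$ and $D$ is multiplicative on $G|_Y$.
\end{lemma}

\begin{proof}
For an open bisection $A$, the measure $F\mapsto\mu(r(AF))$ on $s(A)$ has density
$x\mapsto D(Ax)$ with respect to $\mu$. By the chain rule,
$D(\gamma\delta)=D(\gamma)D(\delta)$ for all composable
$(\gamma,\delta)\in A\times B$ with $s(\delta)$ outside a Borel null set. Let $M$
be the union of $r(N)$ and of these null sets, for $A$ and $B$ in a countable
cover of $G$ by open bisections. Then $M$ is null, and so is its saturation
$r(s^{-1}(M))$, by quasi-invariance. Let $Y$ be the complement of the saturation.
\end{proof}

\subsection{Representations on \texorpdfstring{$L^p$}{Lp}-bundles}

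\begin{definition}
Let $\mathcal Z$ be an $L^p$-bundle over $X$ whose measure $\mu$ is
quasi-invariant. A \emph{representation} of $G$ on $\mathcal Z$ is a Borel family
of surjective linear isometries
$T_\gamma\colon L^p(\lambda_{s(\gamma)})\to L^p(\lambda_{r(\gamma)})$ with
$T_{\gamma\delta}=T_\gamma T_\delta$, defined on $G|_Y$ for some conull Borel set
$Y$. Representations $T^0$ and $T^1$, with measures $\mu_0$ and $\mu_1$, are
\emph{equivalent} if $\mu_0\sim\mu_1$ and, over some conull Borel set $Y$, there
is a Borel family of surjective linear isometries $v_x$ between their fibers with
$v_{r(\gamma)}T^0_\gamma=T^1_\gamma v_{s(\gamma)}$ for $\gamma\in G|_Y$.
\end{definition}

Given $T$, we may assume by Lemma~\ref{lem:null} that $Y$ is invariant and that
$D$ is multiplicative on $G|_Y$. Let $f$ be a finite sum of bounded Borel
functions, each vanishing outside an open bisection. Using
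Lemma~\ref{lem:sections}, define
\[
(\pi_T(f)\xi)_x=\sum_{\gamma\in xG}f(\gamma)D(\gamma)^{-1/p}\,
T_\gamma\xi_{s(\gamma)}\qquad(x\in Y).
\]
H\"older's inequality, applied to this finite sum, gives
\[
\|\pi_T(f)\xi\|^p\le\|f\|_I^{p-1}\int|f(\gamma)|\,\|\xi_{s(\gamma)}\|^p
D(\gamma)^{-1}\,d\nu(\gamma)\le\|f\|_I^p\|\xi\|^p,
\]
since $D^{-1}d\nu=d\nu^{-1}$. The map $\pi_T$ is multiplicative because
$\gamma\mapsto D(\gamma)^{-1/p}T_\gamma$ is, and $\pi_T(h)=\Delta_h$ for
functions $h$ on $X$. In particular, $\pi_T$ restricts to a representation of
$C_c(G)$, the \emph{integrated form} of $T$. We set $\rho_T(A)=\pi_T(\chi_A)$ for
$A\in\Sigma$.

\section{Representations of inverse semigroups on
\texorpdfstring{$L^p$}{Lp}-spaces}

\subsection{Hermitian idempotents}

An operator $P$ is \emph{hermitian} if $\|\exp(itP)\|\le1$ for all real $t$; see
\cite{Lum61} for equivalent definitions. The next lemma is classical.

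\begin{lemma}\label{lem:herm}
If $p\ne2$, every hermitian idempotent on $L^p(\lambda)$ is multiplication by a
characteristic function. If $p=2$, the same holds for all members of a commuting
family of hermitian idempotents, after conjugation by a unitary onto another
$L^2$-space.
\end{lemma}

\begin{proof}
For $p=2$ this is the spectral theorem for commuting orthogonal projections on a
separable Hilbert space; see \cite[Section~9.4]{KR}. Let $p\neq2$ and let $P$ be
a hermitian idempotent. If $\langle\xi,\eta\rangle=\|\xi\|_p\|\eta\|_{p'}$, then
$\operatorname{Re}\langle\exp(itP)\xi,\eta\rangle$ is maximal at $t=0$, so
$\langle P\xi,\eta\rangle$ is real. For disjoint Borel sets $C,C'$ and
$w\in\mathbb C\setminus\{0\}$, this applies to the pairs $(\chi_C,\chi_C)$,
$(\chi_{C'},\chi_{C'})$ and
$(\chi_C+w\chi_{C'},\,\chi_C+\bar w|w|^{p-2}\chi_{C'})$. Hence
\[
wa+\bar w|w|^{p-2}b\in\mathbb R,\quad\text{where }
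a=\langle P\chi_{C'},\chi_C\rangle\text{ and }
b=\langle P\chi_C,\chi_{C'}\rangle .
\]
Varying the argument of $w$ gives $a=|w|^{p-2}\bar b$, and varying its modulus
gives $b=0$. So $P\chi_C$ vanishes outside $C$, for every $C$. Using this also for
$Z\setminus C$, we get $P\chi_C=\chi_C\cdot P1$. Thus $P$ is multiplication by
$P1$, which is a characteristic function since $P^2=P$.
\end{proof}

It follows that commuting hermitian idempotents $P_j$ have a supremum
$\bigvee_jP_j$, namely the hermitian idempotent onto the closed span of their
ranges.

\subsection{Tight and additive representations}

\begin{definition}
A \emph{representation} of $\Sigma$ on $L^p(\lambda)$ is a multiplicative map
$\rho$ from $\Sigma$ to the contractions on $L^p(\lambda)$ such that
$\rho(\emptyset)=0$ and $\rho(U)$ is hermitian for $U\in E(\Sigma)$. It is
\emph{nondegenerate} if $\bigvee_{U\in E(\Sigma)}\rho(U)=1$. It is
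\emph{additive} if it is nondegenerate and
$\rho(U)=\bigvee_{V\in\mathcal V}\rho(V)$ whenever $U\in E(\Sigma)$ is the union
of a family $\mathcal V\subseteq E(\Sigma)$.
\end{definition}

In the language of \cite{GL}, each $\rho(A)$ is a spatial partial isometry with
reverse $\rho(A^{-1})$. We recall the two conditions imposed there, the first of
which is due to Exel \cite{Exe}. For finite
$\mathcal X,\mathcal Y\subseteq E(\Sigma)$, let $E^{\mathcal X,\mathcal Y}$
consist of the sets in $E(\Sigma)$ that are contained in every member of
$\mathcal X$ and disjoint from every member of $\mathcal Y$. A \emph{cover} of
$E^{\mathcal X,\mathcal Y}$ is a subset $\mathcal W$ of it such that each of its
nonempty members meets a member of $\mathcal W$. One calls $\rho$ \emph{tight} if
\begin{equation}\label{eq:tight}
\bigvee_{W\in\mathcal W}\rho(W)=\prod_{U\in\mathcal X}\rho(U)
\prod_{V\in\mathcal Y}(1-\rho(V))
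\end{equation}
for all such $\mathcal X,\mathcal Y$ and all finite covers $\mathcal W$. One calls
$\rho$ \emph{regular} if, for $U\in E(\Sigma)$, the operator $\rho(U)$ is the
supremum of the $\rho(W)$ over those $W\in E(\Sigma)$ whose closure in $X$ is a
compact subset of $U$.

\begin{lemma}\label{lem:tight}
Every nondegenerate tight regular representation is additive.
\end{lemma}

\begin{proof}
Let $U=\bigcup\mathcal V$, and let $W\in E(\Sigma)$ have compact closure inside
$U$. Then $W\subseteq V_1\cup\dots\cup V_n$ for some $V_j\in\mathcal V$, and the
sets $W\cap V_j$ form a cover of $E^{\{W\},\emptyset}$. By tightness,
$\rho(W)\le\bigvee_{V\in\mathcal V}\rho(V)\le\rho(U)$. Now take the supremum over
$W$.
\end{proof}

\subsection{From functions to bisections}

Say that a sequence $(f_n)$ in $C_c(A)$ \emph{approximates} the open bisection $A$
if $0\le f_n\le1$ and $f_n\to\chi_A$ pointwise. Such sequences exist, and can be
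chosen to be eventually $1$ on each compact subset of $A$.

\begin{proposition}\label{prop:pi}
Let $\pi$ be a representation of $C_c(G)$ on $L^p(\lambda)$. If $(f_n)$
approximates $A$, then $\pi(f_n)$ has a weak operator limit $\rho_\pi(A)$, which
depends only on $A$. The restriction of $\rho_\pi$ to $\Sigma$ is an additive
representation, and it determines $\pi$.
\end{proposition}

\begin{proof}
For $\xi\in L^p(\lambda)$ and $\eta\in L^{p'}(\lambda)$, the Riesz theorem gives a
complex measure $m^A_{\xi,\eta}$ on $A$ with
$\langle\pi(f)\xi,\eta\rangle=\int f\,dm^A_{\xi,\eta}$ for $f\in C_c(A)$. By
dominated convergence, $\langle\pi(f_n)\xi,\eta\rangle\to m^A_{\xi,\eta}(A)$. Since
$L^p(\lambda)$ is weakly sequentially complete, the limit $\rho_\pi(A)$ exists. It
is a contraction and does not depend on $(f_n)$. Approximating an open set
$B\subseteq A$, we obtain
\begin{equation}\label{eq:riesz}
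\langle\rho_\pi(B)\xi,\eta\rangle=m^A_{\xi,\eta}(B).
\end{equation}
By Remark~\ref{rem:dynkin}, $\rho_\pi|_\Sigma$ determines the measures
$m^A_{\xi,\eta}$ for $A\in\Sigma$, and hence determines $\pi$.

Let $(f_n)$ and $(g_k)$ approximate open bisections $A$ and $B$. Letting first $k$
and then $n$ tend to infinity in
$\langle\pi(f_n)\pi(g_k)\xi,\eta\rangle=\int f_n*g_k\,dm^{AB}_{\xi,\eta}$ gives
$\rho_\pi(A)\rho_\pi(B)=\rho_\pi(AB)$.

Let $(e_n)$ approximate $X$ and be eventually $1$ on each compact set. For
$f\in C_c(G)$ we eventually have $e_n*f=f$, so $\rho_\pi(X)=1$ by nondegeneracy.
If $(h_n)$ approximates an open set $U\subseteq X$, then
$\exp(it\rho_\pi(U))=1-\rho_\pi(U)+e^{it}\rho_\pi(U)$ is the weak limit of the
contractions $\pi(e_n-e_nh_n+e^{it}e_nh_n)$. So $\rho_\pi(U)$ is hermitian.

Finally, let $U$ be the union of $\mathcal V\subseteq E(\Sigma)$, and suppose that
$\eta$ annihilates the range of $\rho_\pi(V)$ for every $V\in\mathcal V$. It then
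annihilates the range of $\rho_\pi(W)=\rho_\pi(V)\rho_\pi(W)$ for open
$W\subseteq V$. By \eqref{eq:riesz} and Remark~\ref{rem:dynkin}, $m^U_{\xi,\eta}$
restricts to zero on each $V$, and countably many of these cover $U$. So $\eta$
annihilates the range of $\rho_\pi(U)$. By the Hahn--Banach theorem,
$\rho_\pi(U)=\bigvee_{V\in\mathcal V}\rho_\pi(V)$. The case $U=X$ gives
nondegeneracy.
\end{proof}

Equation~\eqref{eq:riesz} shows that $\rho_\pi$ is the map so denoted in
\cite{GL}. For an integrated form, $\pi_T(f_n)=\rho_T(A)\Delta_{h_n}$, where
$h_n=f_n\circ(s|_A)^{-1}$ approximates $s(A)$. Passing to the limit gives
\begin{equation}\label{eq:triangle}
\rho_{\pi_T}=\rho_T .
\end{equation}

\section{Disintegration of representations}

\subsection{The disintegration theorem}

\begin{theorem}\label{thm:dis}
Let $\rho$ be an additive representation of $\Sigma$ on $L^p(\lambda)$, for
example a nondegenerate tight regular one.
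\begin{enumerate}
\item After a unitary conjugation in the case $p=2$, there is a Borel map
$q\colon Z\to X$ such that $\rho(U)=\Delta_U$ for all $U\in E(\Sigma)$.
\item For any such $q$, the measure $\mu=q_*\lambda$ is quasi-invariant, and there
is a representation $T$ of $G$ on $\bigsqcup_{x\in X}L^p(\lambda_x)$, unique up to
a $\nu$-null set, with $\rho=\rho_T$. That is,
\[
\langle\rho(A)\xi,\eta\rangle=\int_AD(\gamma)^{-1/p}
\langle T_\gamma\xi_{s(\gamma)},\eta_{r(\gamma)}\rangle\,d\nu(\gamma)
\]
for all $A\in\Sigma$, $\xi\in L^p(\lambda)$ and $\eta\in L^{p'}(\lambda)$.
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections. Using second countability, we fix a
countable inverse subsemigroup $\Sigma_0\subseteq\Sigma$ which contains
$\emptyset$ and is still a basis of $G$.

\subsection{Fibration}

By Lemma~\ref{lem:herm}, we may assume that each $\rho(U)$ is multiplication by
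the characteristic function of a Borel set $Z_U$. Fix a complete compatible metric
on $X$. Outside a single Borel null set, the following countably many relations
hold, where $U,V,W$ range over $E(\Sigma_0)$ and $n\geq1$:
\begin{gather*}
Z_\emptyset=\emptyset,\qquad Z_{U\cap V}=Z_U\cap Z_V,\qquad Z=\bigcup_UZ_U,\\
Z_U=\bigcup\{Z_W:\overline W\subseteq U,\ \operatorname{diam}W<1/n\}.
\end{gather*}
For $z$ outside this null set, $\mathcal F_z=\{U\in E(\Sigma_0):z\in Z_U\}$ is
therefore a Cauchy filter base. Let $q(z)$ be its limit, which lies in the closure
of every member. If $z\in Z_U$, the last relation gives $W\in\mathcal F_z$ with
$q(z)\in\overline W\subseteq U$. Conversely, if $q(z)\in U$, then any
$W\in\mathcal F_z$ of small enough diameter is contained in $U$, and so
$z\in Z_U$. Extend $q$ by a constant on the null set. Then $q$ is Borel, and
$\rho(U)=\Delta_U$ for $U\in E(\Sigma_0)$. Additivity extends this equality to
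$E(\Sigma)$, which proves (1).

\subsection{Measure}

For $B\in\Sigma$ we have $\rho(B)=\rho(B)\rho(s(B))$ and
$\rho(s(B))=\rho(B^{-1})\rho(B)$. All these operators are contractions, so
$\|\rho(B)\xi\|=\|\Delta_{s(B)}\xi\|$ for $\xi\in L^p(\lambda)$. If
$B\subseteq A\in\Sigma$, then $\rho(B)=\Delta_{r(B)}\rho(A)$, and hence
\[
\int_B\|(\rho(A)\xi)_{r(\gamma)}\|^p\,d\nu(\gamma)
=\|\rho(B)\xi\|^p=\|\Delta_{s(B)}\xi\|^p
=\int_B\|\xi_{s(\gamma)}\|^p\,d\nu^{-1}(\gamma).
\]
By Remark~\ref{rem:dynkin}, the two integrals agree for every Borel set
$B\subseteq A$. Taking $\xi=1$ shows that $\nu^{-1}\ll\nu$ on each $A$, hence on
$G$, and inversion gives $\nu\ll\nu^{-1}$. So $\mu$ is quasi-invariant. For general
$\xi$, comparing densities gives
\begin{equation}\label{eq:key}
D(\gamma)^{1/p}\,\|(\rho(A)\xi)_{r(\gamma)}\|=\|\xi_{s(\gamma)}\|
\end{equation}
for $\nu$-almost every $\gamma\in A$.

\subsection{Disintegration}

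Let $L\subseteq L^p(\lambda)$ be the $\mathbb Q(i)$-span of the vectors $\chi_C$ and
$\rho(A)\chi_C$, for $C\in\mathcal C$ and $A\in\Sigma_0$. It is countable, dense,
and invariant under $\rho(\Sigma_0)$. Fix a Borel representative of each of its
elements. By Lemma~\ref{lem:null}, there is an invariant conull Borel set $Y$ such
that $D$ is multiplicative on $G|_Y$ and the following hold.
\begin{enumerate}
\item[(a)] For $x\in Y$, the map $L\to L^p(\lambda_x)$ given by $\xi\mapsto\xi_x$
is $\mathbb Q(i)$-linear and sends $\chi_C$ to $\chi_C$ for $C\in\mathcal C$. In
particular, it has dense range.
\item[(b)] $(\rho(U)\xi)_x=\xi_x$ for $\xi\in L$, $U\in E(\Sigma_0)$ and
$x\in U\cap Y$.
\item[(c)] Equation~\eqref{eq:key} holds for $\xi\in L$, $A\in\Sigma_0$ and
$\gamma\in A\cap G|_Y$.
\end{enumerate}
Indeed, these are countably many identities, each valid almost everywhere.

For $\gamma\in G|_Y$, choose $A\in\Sigma_0$ containing $\gamma$ and set
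\begin{equation}\label{eq:T}
T_\gamma\xi_{s(\gamma)}=D(\gamma)^{1/p}(\rho(A)\xi)_{r(\gamma)}\qquad(\xi\in L).
\end{equation}
By (a) and (c), this is well defined and extends to a linear isometry from
$L^p(\lambda_{s(\gamma)})$ to $L^p(\lambda_{r(\gamma)})$. By (b), it does not change
if $A$ is replaced by a smaller neighborhood $B=r(B)A$ of $\gamma$ in $\Sigma_0$.
As $\Sigma_0$ is a basis, $T_\gamma$ is independent of $A$. If $\gamma\in A$ and
$\delta\in B$ are composable arrows of $G|_Y$, with $A,B\in\Sigma_0$, then
$\rho(B)\xi\in L$, and so
\[
T_\gamma T_\delta\xi_{s(\delta)}
=D(\delta)^{1/p}\,T_\gamma(\rho(B)\xi)_{s(\gamma)}
=D(\gamma\delta)^{1/p}(\rho(AB)\xi)_{r(\gamma)}
=T_{\gamma\delta}\xi_{s(\delta)} .
\]
For $x\in Y$ we have $D(x)=1$, so $T_x=1$ by (b). Hence $T_\gamma$ has inverse
$T_{\gamma^{-1}}$. Taking $\xi=\chi_C$ in \eqref{eq:T} shows that $T$ is Borel on
each $A\cap G|_Y$. Thus $T$ is a representation of $G$.

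For $A\in\Sigma_0$ and $\xi\in L$, the sections $\rho(A)\xi$ and $\rho_T(A)\xi$
agree almost everywhere on $r(A)$ by \eqref{eq:T}, and both vanish almost everywhere
outside it. So $\rho=\rho_T$ on $\Sigma_0$. For $A\in\Sigma$, it follows that
$\Delta_{r(B)}\rho(A)=\Delta_{r(B)}\rho_T(A)$ for all $B\subseteq A$ in $\Sigma_0$.
These sets $r(B)$ cover $r(A)$, so $\rho(A)=\rho_T(A)$. Finally, any $T$ with
$\rho_T=\rho$ satisfies \eqref{eq:T} almost everywhere, which gives uniqueness.
Theorem~\ref{thm:dis} is proved.\qed

\subsection{Correspondence}

\begin{theorem}\label{thm:corr}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item The map $T\mapsto\rho_T$ induces a bijection between the equivalence classes
of representations of $G$ on $L^p$-bundles and those of additive representations of
$\Sigma$ on $L^p$-spaces.
\item On each $L^p$-space, $\pi\mapsto\rho_\pi$ is a bijection between the
representations of $C_c(G)$ and the additive representations of $\Sigma$. Both it
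and its inverse preserve equivalence.
\item The map $T\mapsto\pi_T$ induces a bijection between the equivalence classes of
representations of $G$ on $L^p$-bundles and those of representations of $C_c(G)$ on
$L^p$-spaces.
\end{enumerate}
If the members of $E(\Sigma)$ are compact, then the additive representations are
exactly the nondegenerate tight regular ones.
\end{theorem}

\begin{proof}
(1). Each $\rho_T$ is an additive representation, since $\rho_T(U)=\Delta_U$.
Surjectivity is Theorem~\ref{thm:dis}. For $j=0,1$, let $T^j$ be a representation on
the bundle given by $q_j\colon(Z_j,\lambda_j)\to(X,\mu_j)$, with modular function
$D_j$, and write $\rho_j=\rho_{T^j}$.

Suppose that $(v_x)$ is an equivalence from $T^0$ to $T^1$, and let
$h=d\mu_0/d\mu_1$. Then $D_0(\gamma)h(s(\gamma))=h(r(\gamma))D_1(\gamma)$ almost
everywhere. Hence the surjective isometry given by $(u\xi)_x=h(x)^{1/p}v_x\xi_x$
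intertwines $\rho_0$ and $\rho_1$.

Conversely, let $u\colon L^p(\lambda_0)\to L^p(\lambda_1)$ be a surjective isometry
intertwining $\rho_0$ and $\rho_1$. Consider the groupoid
$\widetilde G=\{0,1\}\times G\times\{0,1\}$, with product
$(i,\gamma,j)(j,\delta,k)=(i,\gamma\delta,k)$ and unit space $X\sqcup X$. The sets
$A_{ij}=\{i\}\times A\times\{j\}$, for $A\in\Sigma$, form an inverse semigroup and a
basis. Give $Z_0\sqcup Z_1$ the measure $\frac12(\lambda_0\sqcup\lambda_1)$. On its
$L^p$-space, let $\widetilde\rho(A_{ij})$ act as $u^{i-j}\rho_j(A)$ from the $j$-th
summand to the $i$-th, and as zero on the other summand. Then $\widetilde\rho$ is a
representation satisfying Theorem~\ref{thm:dis}(1) with $q=q_0\sqcup q_1$, and in
particular it is additive. By Theorem~\ref{thm:dis}(2), the measure
$\frac12(\mu_0\sqcup\mu_1)$ is quasi-invariant, which forces $\mu_0\sim\mu_1$, and
$\widetilde\rho$ comes from a representation $\widetilde T$ of $\widetilde G$. By
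uniqueness, $\widetilde T_{(j,\gamma,j)}=T^j_\gamma$ almost everywhere. Since
\[
(1,r(\gamma),0)(0,\gamma,0)=(1,\gamma,1)(1,s(\gamma),0),
\]
the isometries $v_x=\widetilde T_{(1,x,0)}$ form an equivalence from $T^0$ to $T^1$,
over a conull set provided by Lemma~\ref{lem:null}.

(2). The map commutes with conjugation by surjective isometries. It is injective by
Proposition~\ref{prop:pi}, and surjective by Theorem~\ref{thm:dis} and
\eqref{eq:triangle}.

(3). This follows from (1), (2) and \eqref{eq:triangle}.

For the last assertion, one inclusion is Lemma~\ref{lem:tight}. Let $\rho$ be
additive. It is regular because each $U\in E(\Sigma)$ is its own compact closure. If
$\mathcal W$ is a finite cover of $E^{\mathcal X,\mathcal Y}$, then
$\bigcap\mathcal X\setminus\bigcup(\mathcal Y\cup\mathcal W)$, where
$\bigcap\emptyset=X$, is open and contains no nonempty member of $E(\Sigma)$. It is
therefore empty, so $\bigcup\mathcal W=\bigcap\mathcal X\setminus\bigcup\mathcal Y$.
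Now \eqref{eq:tight} follows from Theorem~\ref{thm:dis}(1).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We end by justifying the three adjustments to the statements of \cite{GL}. First,
every $\rho_T$ is nondegenerate, but tightness does not imply nondegeneracy. If
$G=X=\mathbb N$ and $\Sigma$ consists of the finite sets, then no
$E^{\emptyset,\mathcal Y}$ has a finite cover, so the zero representation is tight
and regular. Second, $\rho_T(U)$ is always a multiplication operator, while an
orthogonal projection on $L^2(\lambda)$ need not be one. This accounts for the
unitary conjugation when $p=2$. Third, ``additive'' cannot be replaced by ``tight
regular'' in parts (1) and (2) of Theorem~\ref{thm:corr} for general $\Sigma$.

\begin{example}
Let $G=X=[0,1]$, and let $\Sigma$ consist of the sets $(a,b)\cap[0,1]$ with $a,b$
rational. Let $\pi(f)=f(\frac12)$, acting on $\mathbb C$, so that
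$\rho_\pi(U)=\chi_U(\frac12)$. The sets $[0,\frac12)$ and $(\frac12,1]$ form a cover
of $E^{\{X\},\emptyset}$, because their union is dense. Yet $\rho_\pi$ vanishes on
both, and $\rho_\pi(X)=1$. So $\rho_\pi$ is not tight.
\end{example}

In \cite[Subsection~4.6]{GL}, tightness of $\rho_\pi$ is deduced from density of
$E(\Sigma)$ in the semilattice of Borel subsets of $X$, and this density fails as
soon as $X$ has a non-isolated point. By Theorem~\ref{thm:corr}, the correction
affects neither the correspondence between representations of $G$ and of $C_c(G)$,
from which \cite{GL} derives automatic $p$-complete contractivity, nor the case of
compact bisections, which is the one used there for Cuntz algebras and AF-algebras.

\end{document}
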